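\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\wt}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\bigstar}
\DeclareMathOperator{\Var}{Var}

\title{A Moment Proof of Simultaneous Cutoff\\ on the Multitype Configuration Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

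\begin{document}
\maketitle

\begin{abstract}
Fernley and Gerencs\'er proved that, on a multiplex of bounded degree directed configuration models, the least distance to stationarity attainable by doubly stochastic layer probabilities follows the Gaussian cutoff profile of the entropy maximiser. We give a short proof of this theorem, with a rate of convergence, and of their simultaneous cutoff theorem. One elementary moment inequality reduces both the upper and the lower bound to following a single walker on a graph with a few planted edges. It replaces the weighted tree explorations, the rerooting and the concentration inequality for permutations of the earlier proofs.
\end{abstract}

\section{Introduction}

Fix a number of layers $I\geq2$, a degree bound $\Delta$ and a set of types $\D\subset[\Delta]^{2I}$. A vertex of type $\alpha\in\D$ carries $\alpha_i^+\geq1$ tails and $\alpha_i^-\geq1$ heads in layer $i$. Assign types to the vertices of $[N]$, with $k(\alpha)$ of type $\alpha$, so that every layer is balanced:
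\[
m_i:=\sum_{\alpha\in\D}k(\alpha)\alpha_i^+=\sum_{\alpha\in\D}k(\alpha)\alpha_i^-\in[N,\Delta N].
\]
The \emph{multitype configuration model} $G$ is obtained by matching tails to heads uniformly within each layer, independently across layers.

A walker on $G$ leaves its current vertex through any given tail of layer $i$ with probability $p_i$. Its transition matrix $P$ is doubly stochastic when $p$ lies in the polytope
\[
\sP:=\Big\{p\in[0,1]^I:\ \sum_ip_i\alpha_i^+=\sum_ip_i\alpha_i^-=1\ \text{ for all }\alpha\in\D\Big\}.
\]
While the walker keeps meeting new vertices, the layers of its steps behave like the \emph{layer chain} $(X_k)_{k\geq1}$. This chain has transition matrix and stationary law
\[
L_{ij}=\sum_{\alpha\in\D}\frac{k(\alpha)\alpha_i^-}{m_i}\,\alpha_j^+p_j,
\qquad
\pi(i)=\frac{m_ip_i}{N},
\]
and we always start it from $\pi$. The path taken in $t$ steps should therefore have probability about $e^{-S_t}$, where
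\[
S_t=\sum_{k=1}^t\log\frac1{p_{X_k}},
\qquad
\mu_p=\sum_i\pi(i)\log\frac1{p_i},
\qquad
\sigma_p^2=\lim_{t\to\infty}\frac{\Var S_t}{t}.
\]
Mixing is expected when $S_t$ passes $\log N$. This predicts the cutoff time, window and profile
\[
t_p=\frac{\log N}{\mu_p},
\qquad
w_p=\sigma_p\sqrt{\frac{\log N}{\mu_p^3}},
\qquad
\Psi_p(t)=1-\Phi\Big(\frac{t-t_p}{w_p}\Big),
\]
where $\Phi$ is the standard Gaussian distribution function.

\subsubsection*{Notation}

Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $I$ and $\Delta$. We take $N$ large in terms of $I$ and $\Delta$, and the frequencies $k(\alpha)$ may vary freely with $N$. We write $p_*=\min_ip_i$ and $p^*=\max_ip_i$.

\section{Main Results}

\begin{definition}
For $p\in\sP$ and an integer $t\geq0$, the worst-case distance to the uniform law is
\[
\cD_p(t)=\max_{v\in[N]}\frac12\sum_{y\in[N]}\Big|P^t(v,y)-\frac1N\Big|.
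\]
For real $t$ we put $\cD_p(t)=\cD_p(\lfloor t\rfloor\vee0)$. This function is non-increasing.
\end{definition}

The following hypotheses are those of \cite{FG24} and are in force throughout.

\begin{assumption}\label{ass}
(a) Some $p\in\sP$ has $p_*>0$. (b) The total outdegree $\sum_i\alpha_i^+$ or the total indegree $\sum_i\alpha_i^-$ is not constant on $\D$.
\end{assumption}

Let $p_\st$ be the maximiser of the strictly concave function $\mu_p$ on $\sP$, and write $\mu_\st,t_\st,w_\st,\Psi_\st$ for the associated quantities.

\begin{theorem}\label{thm_opt}
With probability at least $1-N^{-1/6}$,
\[
\sup_{t\in\mathbb R}\Big|\inf_{p\in\sP}\cD_p(t)-\Psi_\st(t)\Big|\leq\frac{C}{\log^{1/5}N}.
\]
\end{theorem}

This is the main theorem of Fernley and Gerencs\'er \cite[Theorem 2.4]{FG24}, who state convergence in probability without a rate. On the way we obtain their simultaneous cutoff theorem \cite[Theorem 2.5]{FG24} for the sets
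\[
\sP_A:=\{p\in\sP:\ p_*\geq A\log^{-1/3}N\}.
\]

\begin{theorem}\label{thm_sim}
Let $1\leq A\leq\log^{1/4}N$. With probability at least $1-N^{-1/6}$,
\[
\sup_{p\in\sP_A}\ \sup_{t\in\mathbb R}\big|\cD_p(t)-\Psi_p(t)\big|\leq\frac{C}{A^{3/2}}.
\]
\end{theorem}

The proof in \cite{FG24} adapts that of Bordenave, Caputo and Salez \cite{BCS18} for a single layer. We keep the plan of \cite{BCS18}: paths much likelier than $1/N$ obstruct mixing, and the remaining paths give no vertex more mass than $(1+o(1))/N$. The second statement is the hard one. Both papers prove it by moving to a tree-like root, growing a weighted forward tree and a backward ball, and joining the two with Chatterjee's concentration inequality for permutations \cite{Cha07}. In \cite{FG24} the tree must also be balanced between the layers. Concentration for permutations is likewise central to the related works \cite{BS17,Dub24}.

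We instead bound a high moment of the mass at a vertex (Lemma \ref{lem_moment}). This leaves one first moment to compute, in the presence of a small planted graph, and the sharp constant $1$ appears as the total mass of a reversed walk (Proposition \ref{prop_endpoint}). The same lemma controls the path weights. Used with a uniform starting vertex, it gives a lower bound on all of $\sP$, so vectors near the boundary need no separate treatment. The only result quoted without proof is a Berry--Esseen bound for finite Markov chains, which \cite{FG24} also uses.

Moments of this kind have been used before. Many annealed walkers control the path weights in \cite[Lemma 9]{BCS18}, and bound the largest stationary probability up to a logarithmic factor in \cite[Section 6]{CCPQ21}. Bounding moments through planted subgraphs is the method of \cite{JOR04,HMS22} for upper tails of subgraph counts. What we add is the observation that this method also gives the sharp endpoint bound, directly from every starting vertex. Discretising $\sP$, and using concavity to separate the vectors near $p_\st$ from the rest, are ideas from \cite{FG24}.

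\subsubsection*{Organisation of Paper}

Section \ref{sec_approx} contains all the work on the random graph, and ends by bounding $\cD_p$ on both sides by probabilities for $S_t$. Section \ref{sec_cutoff} evaluates these probabilities to prove Theorem \ref{thm_sim}, and Section \ref{sec_opt} deduces Theorem \ref{thm_opt}.

\section{Approximation}\label{sec_approx}

Fix $1\leq A\leq\log^{1/4}N$ and a large constant $K=K(I,\Delta)$, and set
\[
\eta=\frac{A}{\log^{1/3}N},
\qquad
h=\Big\lfloor\frac{\log N}{5\log(\Delta I)}\Big\rfloor,
\qquad
\ell=\Big\lceil\frac{K\log\log N}{\eta}\Big\rceil,
\qquad
T=\frac{3\log N}{\eta}.
\]
Then $\ell=o(h)$ and $T\leq\log^2N$. In this section $t$ is an integer with $1\leq t\leq T$.

Since $\alpha_i^-\geq1$ and $m_i\leq\Delta N$, we have $L_{ij}\geq\pi(j)/\Delta$. Hence
\begin{equation}\label{eq_doeblin}
L=\tfrac1\Delta\one\pi+\big(1-\tfrac1\Delta\big)R
\end{equation}
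for a stochastic matrix $R$ with $\pi R=\pi$. In words, each step of the layer chain is a new sample from $\pi$ with probability $1/\Delta$.

A \emph{partial graph} is a set of edges, that is, of tail--head pairs within a layer, which uses no tail or head twice. A \emph{path} $\gamma$ is a sequence of consecutive edges of some partial graph, with repetitions allowed. Its \emph{weight} $\wt(\gamma)$ is the product over its steps of the probabilities $p_i$ of their layers.

\begin{definition}
A partial graph is \emph{thin} if, for all vertices $x,y$, it contains at most $h+1$ paths of length at most $h$ from $x$ to $y$. A \emph{test graph} is a thin partial graph with at most $\log^6N$ edges.
\end{definition}

Subgraphs of thin graphs are thin. The first lemma is the usual collision estimate, as in \cite[Lemma 2.1]{LS10} and \cite[Section 3.2]{BCS18}.

\begin{lemma}\label{lem_thin}
$G$ is thin with probability at least $1-CN^{-1/5}$.
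\end{lemma}

\begin{proof}
Fix $x$ and reveal, in breadth-first order, the edges leaving the vertices at distance less than $h$ from $x$. There are at most $2(\Delta I)^h\leq2N^{1/5}$ of them. Given the past, each lands at an already discovered vertex with probability $O(N^{-4/5})$, so two of them do so with probability $O(N^{-6/5})$. Otherwise the revealed edges form a directed tree with at most one extra edge. A path of length at most $h$ from $x$ to $y$ is then determined by the number of times it uses the extra edge. A union bound over $x$ completes the proof.
\end{proof}

For a test graph $H$, let $\p_H$ be the joint law of the graph and the walker conditioned on $H\subset G$. The next lemma converts bounds under $\p_H$ into bounds that hold given $G$.

\begin{lemma}\label{lem_moment}
Fix $p\in\sP$, an initial law, and a set $\Gamma$ of paths of length $t$, all deterministic. Let $Z$ be the probability, given $G$, that the walker follows a path in $\Gamma$. If $b>0$ and $\p_H(\Gamma)\leq b$ for every test graph $H$, then
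\[
\p\Big(G\text{ is thin and }Z>\Big(1+\frac1{\log N}\Big)b\Big)\leq e^{-\log^2N}.
\]
\end{lemma}

\begin{proof}
Write $Z=\sum_{\gamma\in\Gamma}a(\gamma)\one_{\gamma\subset G}$, where $a(\gamma)$ is $\wt(\gamma)$ times the initial mass of the first vertex of $\gamma$. Put $M_0=1$ and
\[
M_j=\sum a(\gamma_1)\cdots a(\gamma_j)\,\p(\gamma_1\cup\dots\cup\gamma_j\subset G),
\]
where the sum is over the tuples in $\Gamma^j$ whose union is a thin partial graph. For $j\leq r:=\lfloor\log^4N\rfloor$ such a union $H$ is a test graph, and
\[
\sum_{\gamma\in\Gamma}a(\gamma)\,\p(H\cup\gamma\subset G)=\p(H\subset G)\,\p_H(\Gamma)\leq b\,\p(H\subset G).
\]
Thus $M_{j+1}\leq bM_j$, and so $\E(Z^r;\,G\text{ thin})\leq M_r\leq b^r$. Now apply Markov's inequality.
\end{proof}

It remains to study one walker under $\p_H$. Fix a test graph $H$, and let $U$ be the set of endpoints of its edges, so that $|U|\leq2\log^6N$. By cutting a path into pieces of length at most $h$, we see that the number of paths of length $s$ in $H$ from a given vertex is at most
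\[
\big((h+1)|U|\big)^{\lceil s/h\rceil}\leq(\log N)^{8\lceil s/h\rceil}.
\]
We use this for $s=t$ and $s=\ell$. Note that $\lceil t/h\rceil\leq C/\eta$, and that $p^*\leq1-p_*\leq1-\eta$ on $\sP_A$. So for $K$ large enough, from any vertex and for any $p\in\sP_A$,
\begin{align}
\#\{\text{paths of length $t$ in $H$}\}&\leq e^{\ell}\log^{-2}N,\label{eq_count}\\
\p_H(\text{the next $\ell$ steps use edges of $H$})&\leq(1-\eta)^\ell\log^8N\leq\log^{-11}N.\label{eq_stay}
\end{align}

Under $\p_H$ we may begin with only the edges of $H$ and match the other tails when the walker needs them. Call a step \emph{fresh} if its tail is still unmatched. At a fresh step in layer $i$ we propose a uniform head among all $m_i$ heads of that layer. We accept it if it is unmatched, and otherwise draw a uniform unmatched head of that layer instead. The step is a \emph{clash} if the proposed head belongs to a vertex that is in $U$ or has been visited. Given the past, this has probability at most $\Delta(|U|+t+1)/N$, so
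\begin{equation}\label{eq_clash}
\p_H(\text{some clash in the first $t$ steps})\leq\frac{\log^9N}{N}.
\end{equation}
A fresh step that is not a clash arrives at a new vertex outside $U$, so the following step is fresh too. Write $Y_s$ for the layer of step $s$.

\begin{lemma}\label{lem_couple}
The walker under $\p_H$ can be coupled with the layer chain in the following ways.
\begin{enumerate}[label=(\roman*)]
\item For $p\in\sP$ and a uniform start, with probability at least $1-\log^{-2}N$ we have $Y_s=X_s$ for all $s\leq t$.
\item For $p\in\sP_A$ and any start, with probability at least $1-\log^{-2}N$ every step $s\in(2\ell,t]$ is fresh and has $Y_s=X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the vertex of a uniform head of layer $i$, the walker would choose layer $j$ with probability $L_{ij}$. So from the first fresh step until the first clash, all steps are fresh and their layers agree with a Markov chain of transition matrix $L$, which we continue independently after a clash. Clashes are controlled by \eqref{eq_clash}.

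In (i) we have $Y_1\sim\pi$, and the first step is fresh except with probability $|U|/N$. In (ii), by \eqref{eq_stay} one of the first $\ell$ steps is fresh except with probability $\log^{-11}N$. By \eqref{eq_doeblin} the chain is then resampled from $\pi$ by time $2\ell$, except with probability $(1-1/\Delta)^\ell\leq\log^{-3}N$.
\end{proof}

\begin{definition}
A path of length $t\geq3\ell$ is \emph{nice} if its weight is at most $e^{-\ell}/N$ and none of its last $\ell$ steps repeats the edge of an earlier step.
\end{definition}

\begin{proposition}\label{prop_endpoint}
Let $p\in\sP_A$ and $t\geq3\ell$. From any starting vertex, and for every vertex $y$,
\begin{align}
\p_H(\text{the path is not nice})&\leq\p(S_{t-2\ell}<\log N+\ell)+\frac1{\log^2N},\label{eq_notnice}\\
\p_H(\text{the path is nice and ends at }y)&\leq\frac1N\Big(1+\frac2{\log N}\Big).\label{eq_nice}
\end{align}
\end{proposition}

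\begin{proof}
Fresh steps repeat no edge, and the weight is at most $\prod_{s>2\ell}p_{Y_s}$. So \eqref{eq_notnice} follows from Lemma \ref{lem_couple}(ii). For \eqref{eq_nice}, let $n$ be the largest number such that the last $n$ steps all use edges of $H$. We split the event into three cases.

\emph{Case $n=t$.} Each nice path has weight at most $e^{-\ell}/N$, so by \eqref{eq_count} this case contributes at most $1/(N\log^2N)$.

\emph{Case $\ell\leq n<t$.} The walker makes a fresh step and is back in $U$ at time $t-\ell$, so there is a clash by that time. It then takes $\ell$ steps in $H$. By \eqref{eq_clash} and \eqref{eq_stay} this case also contributes at most $1/(N\log^2N)$.

\emph{Case $n<\ell$.} Step $s=t-n$ is not in $H$ and repeats no edge, so it is fresh. It lands on some head $f$ that is unmatched in $H$, say of layer $i=i(f)$. Since $s>2\ell$ and $\pi(i)\geq p_i\geq\eta$, Lemma \ref{lem_couple}(ii) gives
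\[
\p_H(\text{step $s$ is fresh and lands on }f)
\leq\frac{\p_H(Y_s=i)}{m_i-\log^6N-t}
\leq\Big(1+\frac1{\log N}\Big)\frac{p_i}{N}.
\]
Let $W_n(f)$ be the total weight of the paths of length $n$ in $H$ from the vertex of $f$ to $y$. This case then contributes at most
\[
\frac1N\Big(1+\frac1{\log N}\Big)\sum_{n\geq0}\ \sum_{f\text{ unmatched in }H}p_{i(f)}W_n(f).
\]
We claim that the double sum is at most $1$. Walk backwards from $y$, choosing each head of layer $i$ at the current vertex with probability $p_i$. These probabilities sum to $1$ because $\sum_ip_i\alpha_i^-=1$. If the chosen head is matched in $H$, cross that edge backwards, and otherwise stop. Then $p_{i(f)}W_n(f)$ is the probability of stopping at $f$ after exactly $n$ crossings, and these events are disjoint.
\end{proof}

\begin{proposition}\label{prop_sandwich}
With probability at least $1-N^{-1/6}$, simultaneously for all integers $1\leq t\leq T$,
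\begin{align}
\cD_p(t)&\geq\p(S_t<\log N-2\ell)-\frac{C}{\log N}&&\text{for all }p\in\sP,\label{eq_lower}\\
\cD_p(t)&\leq\p(S_{t-2\ell}<\log N+2\ell)+\frac{C}{\log N}&&\text{for all }p\in\sP_A,\text{ if }t\geq3\ell.\label{eq_upper}
\end{align}
\end{proposition}

\begin{proof}
Cover $[0,1]^I$ by $N^I$ closed cubes of side $1/N$. In each cube that meets $\sP$, choose a representative $q\in\sP$ with $q_*$ as large as possible. We will apply Lemma \ref{lem_moment} at most $N^{I+3}$ times, to the various representatives, times and pairs of vertices. By Lemma \ref{lem_thin} and a union bound, with probability at least $1-N^{-1/6}$ the graph is thin and every application succeeds. We work on this event, and suppose first that $p$ is a representative.

\emph{Lower bound.} From any vertex, at most $Ne^{-\ell}$ paths of length $t$ have weight above $e^\ell/N$, and their endpoints have uniform measure at most $e^{-\ell}$. Testing the distance on this set and averaging over the starting vertex gives $\cD_p(t)\geq1-Z-e^{-\ell}$. Here $Z$ is the probability, given $G$, that a uniformly started walker follows a path of weight at most $e^\ell/N$. By Lemmas \ref{lem_couple}(i) and \ref{lem_moment},
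\[
Z\leq\p(S_t\geq\log N-\ell)+\frac C{\log N}.
\]
This is \eqref{eq_lower} with the threshold $\log N-\ell$.

\emph{Upper bound.} Let $Z_{vy}$ be the probability, given $G$, that the walker from $v$ follows a nice path to $y$. By \eqref{eq_nice} and Lemma \ref{lem_moment}, $Z_{vy}\leq(1+4/\log N)/N$. Also $Z_{vy}\leq P^t(v,y)$, so the distance from $v$ equals
\[
\sum_y\Big(\frac1N-P^t(v,y)\Big)^+
\leq\sum_y\Big(\frac{1+4/\log N}{N}-Z_{vy}\Big)
=\frac4{\log N}+\Big(1-\sum_yZ_{vy}\Big).
\]
The last bracket is the probability, given $G$, that the path is not nice. By \eqref{eq_notnice} and Lemma \ref{lem_moment} we obtain \eqref{eq_upper} with the threshold $\log N+\ell$.

\emph{General $p$.} Let $q$ represent a cube containing $p$, and note that $q\in\sP_A$ if $p\in\sP_A$. The two walks, and the two layer chains, can be coupled to agree for $t$ steps except with probability $Ct/N$. In particular $|\cD_p(t)-\cD_q(t)|\leq Ct/N$. Except with probability $CtN^{-1/2}$, the layer chain uses only layers with $p_i\geq N^{-1/2}$, and for these $|\log p_i-\log q_i|\leq2N^{-1/2}$. So the sums $S_s$, $s\leq t$, for $p$ and for $q$ differ by at most $1\leq\ell$, except with probability $N^{-1/3}$. This transfers both bounds from $q$ to $p$.
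\end{proof}

\section{Cutoff}\label{sec_cutoff}

From here on we work on the event of Proposition \ref{prop_sandwich}, and the graph plays no further part. Put $f(i)=\log(1/p_i)-\mu_p$. Since $p_i\leq\pi(i)\leq\Delta p_i$ and $p_*\leq1/2$, we have
\begin{equation}\label{eq_mu}
p_*\log2\leq\mu_p\leq C.
\end{equation}

\begin{lemma}\label{lem_var}
For all $p\in\sP$ we have $\Var S_t\leq Ct$. If $p_*>0$, then
$c\sqrt{p_*}\log(1/p_*)\leq\sigma_p\leq C$.
\end{lemma}

\begin{proof}
We work in $L^2(\pi)$, ignoring layers with $p_i=0$. There $\|f\|_\pi^2\leq\Delta\sum_ip_i\log^2p_i\leq C$. By \eqref{eq_doeblin}, $L$ contracts centred functions by a factor $1-1/\Delta$. So the covariances $\langle f,L^kf\rangle_\pi$ decay geometrically, which gives both upper bounds. With $g=\sum_{k\geq0}L^kf$, so that $f=g-Lg$, we also get
\begin{equation}\label{eq_sigma}
\sigma_p^2=2\langle f,g\rangle_\pi-\|f\|_\pi^2=\|g\|_\pi^2-\|Lg\|_\pi^2\geq\frac{\|g\|_\pi^2}{\Delta}\geq\frac{\|f\|_\pi^2}{4\Delta}.
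\end{equation}
Keeping only the two extreme layers in $\|f\|_\pi^2=\sum_{i<j}\pi(i)\pi(j)(f(i)-f(j))^2$ gives
\[
\|f\|_\pi^2\geq p_*p^*\log^2(p^*/p_*).
\]
Assumption \ref{ass}(b) provides total degrees $d<d'\leq\Delta I$ with $p_*d'\leq1\leq p^*d$. Hence $p^*\geq1/(\Delta I)$ and $p^*/p_*\geq1+1/(\Delta I)$. It follows that
\[
\log(1/p_*)\leq\log(p^*/p_*)+\log(\Delta I)\leq C\log(p^*/p_*),
\]
and the lower bound is proved.
\end{proof}

We quote the Berry--Esseen bound in the special case that we need, with the norm of \cite[Section 3.1]{Klo19}.

\begin{theorem}[{\cite[Theorem C]{Klo19}}]\label{thm_BE}
Let $(X_k)$ be a stationary Markov chain on a finite set, with transition matrix $L$ and law $\pi$. Write $\|g\|=\|g\|_\infty+\max g-\min g$, and suppose that for some $\delta\in(0,1]$ we have $\|Lg\|\leq(1-\delta)\|g\|$ whenever $\pi(g)=0$. If $\pi(f)=0$ and $\sigma^2=\lim_s\frac1s\Var\sum_{k\leq s}f(X_k)$ is positive, then for all $s\geq1$,
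\[
\sup_{x\in\mathbb R}\Big|\p\Big(\sum_{k=1}^sf(X_k)\leq x\sigma\sqrt s\Big)-\Phi(x)\Big|
\leq\frac{556}{\delta^2\sqrt s}\max\Big\{\frac{\|f\|}{\sigma},\frac{\|f\|^3}{\sigma^3}\Big\}.
\]
\end{theorem}

By \eqref{eq_doeblin} the layer chain qualifies with $\delta=1/\Delta$. As $\|f\|\leq2\log(1/p_*)$, Lemma \ref{lem_var} shows that the error is at most $C(p_*^3s)^{-1/2}$. The same bound holds with a strict inequality inside the probability, since $\Phi$ is continuous. We also use the following consequence of the mean value theorem:
\begin{equation}\label{eq_gauss}
|\Phi(ux)-\Phi(x)|\leq|u-1|\,|x|\,e^{-x^2/8}\qquad(u\geq\tfrac12,\ x\in\mathbb R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_sim}]
Let $p\in\sP_A$ and $\varepsilon=A^{-3/2}=(\eta^3\log N)^{-1/2}$. By \eqref{eq_mu} we have $c\log N\leq t_p\leq T/2$. Since $\eta\leq p_*\leq1/2$ and $\eta\leq\log^{-1/12}N$, Lemma \ref{lem_var} gives $\sigma_p\geq c\sqrt\eta\log\log N$. Therefore
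\begin{equation}\label{eq_scales}
\frac{\ell}{\sigma_p\sqrt{t_p}}\leq C\varepsilon,
\qquad
\frac{\ell}{w_p}=\frac{\mu_p\ell}{\sigma_p\sqrt{t_p}}\leq C\varepsilon,
\qquad
\frac{w_p}{t_p}=\frac{\sigma_p}{\sqrt{\mu_p\log N}}\leq C\varepsilon.
\end{equation}
Take $t\in[t_p/2,2t_p]$, and let $s$ be either $\lfloor t\rfloor$ or $\lfloor t\rfloor-2\ell$. Then $s\in[t_p/3,2t_p]$. Writing $\lambda=(s-t_p)/w_p$, we have $\log N-\mu_ps=-\lambda\sigma_p\sqrt{t_p}$, and so
\[
\p(S_s<\log N\pm2\ell)
=\Phi\big(-\lambda\sqrt{t_p/s}\big)+O(\varepsilon)
=\Phi(-\lambda)+O(\varepsilon)
=\Psi_p(t)+O(\varepsilon).
\]
The first equality uses Theorem \ref{thm_BE} and the first bound of \eqref{eq_scales}. The second uses \eqref{eq_gauss} with $|\sqrt{t_p/s}-1|\leq C|\lambda|w_p/t_p\leq C|\lambda|\varepsilon$. The third uses $|s-t|\leq3\ell\leq C\varepsilon w_p$.

Proposition \ref{prop_sandwich} now gives $\cD_p=\Psi_p+O(\varepsilon)$ on $[t_p/2,2t_p]$. By the last bound of \eqref{eq_scales}, $\Psi_p$ is within $O(\varepsilon)$ of $1$ at the left end of this interval and of $0$ at the right end. Both functions are non-increasing with values in $[0,1]$, so the estimate extends to all $t$.
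\end{proof}

\section{Optimisation}\label{sec_opt}

We need to know that the maximum of the entropy rate is interior and non-degenerate.

\begin{proposition}\label{prop_max}
Every coordinate of $p_\st$ is at least $c$, and $\mu_p\leq\mu_\st-\frac12\|p-p_\st\|_2^2$ for all $p\in\sP$.
\end{proposition}

\begin{proof}
Fix a strictly positive $q\in\sP$. There are finitely many possible sets $\D$, so we may assume $q_*\geq c$. Recall that $\mu_p=\sum_i\frac{m_i}Np_i\log(1/p_i)$, and that $\sum_i\frac{m_i}Np_i=1$ on $\sP$. The derivative of $\mu$ at $p_\st$ in the direction $q-p_\st$ is therefore
\[
\sum_i\frac{m_i}N\,q_i\log\frac1{p_{\st,i}}-\mu_\st,
\]
read as $+\infty$ if a coordinate of $p_\st$ vanishes. This derivative cannot be positive, and every term of the sum is non-negative. Hence $q_i\log(1/p_{\st,i})\leq\mu_\st\leq C$ for each $i$.

For the second statement, the Hessian of $\mu$ is diagonal with entries $-m_i/(Np_i)\leq-1$. Apply Taylor's theorem on the segment from $p_\st$ to $p$, along which the initial derivative is at most $0$.
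\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_opt}]
Take $A=\log^{1/4}N$ and $\rho=\log^{-1/5}N$, so that $A^{-3/2}\leq\rho$. We remain on the event of Proposition \ref{prop_sandwich}, where the conclusion of Theorem \ref{thm_sim} holds. Since $p_\st\in\sP_A$, we have $\inf_p\cD_p\leq\cD_{p_\st}\leq\Psi_\st+C\rho$. The two claims below give the reverse inequality.

\begin{claim}
If $p\in\sP$ and $\|p-p_\st\|_2\leq\rho$, then $\cD_p(t)\geq\Psi_\st(t)-C\rho$ for all $t$.
\end{claim}

Here $p_*\geq c$, so $p\in\sP_A$. By \eqref{eq_mu} and Lemma \ref{lem_var}, $\mu_p$ and $\sigma_p$ lie in $[c,C]$, and Lemma \ref{lem_lip} then gives $w_\st/w_p=1+O(\rho)$. Using Theorem \ref{thm_sim}, then $t_p\geq t_\st$, and then \eqref{eq_gauss},
\[
\cD_p(t)\geq\Psi_p(t)-C\rho\geq1-\Phi\Big(\frac{t-t_\st}{w_p}\Big)-C\rho\geq\Psi_\st(t)-C\rho.
\]

\begin{claim}
If $p\in\sP$ and $\|p-p_\st\|_2>\rho$, then $\cD_p(t)\geq\Psi_\st(t)-C\rho$ for all $t$.
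\end{claim}

Let $s=\lfloor t_\st+\log^{11/20}N\rfloor$, so that $s\leq C\log N\leq T$. By Proposition \ref{prop_max},
\[
\E S_s=\mu_ps\leq\big(\mu_\st-\tfrac12\rho^2\big)s\leq\log N-2\ell-c\log^{3/5}N.
\]
Since $\Var S_s\leq C\log N$, Chebyshev's inequality and \eqref{eq_lower} give $\cD_p(s)\geq1-C\rho$. By monotonicity this settles every $t\leq s$. For $t>s$ we have $\Psi_\st(t)\leq1-\Phi(c\log^{1/20}N)\leq\rho$, and the claim is immediate.
\end{proof}

\begin{remark}
If $A=o(\log^{1/3}N)$, then every $p\in\sP\setminus\sP_A$ has $\|p-p_\st\|_2\geq c$ for large $N$. On the event just used, the same application of Chebyshev's inequality gives $\cD_p(t)\geq1-C/\log N$ for all these $p$ whenever $t\sim t_\st$. This recovers \cite[Proposition 2.6]{FG24}.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{lem_lip}
For $a>0$, the functions $\mu_p$ and $\sigma_p^2$ are Lipschitz on $\{p\in\sP:p_*\geq a\}$, with a constant depending only on $a$, $I$ and $\Delta$.
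\end{lemma}

\begin{proof}
The set is convex, so it is enough to bound derivatives along its segments. The entries of $L$ and $\pi$ are linear in $p$ with coefficients at most $\Delta$. Hence $L$, $\pi$, $\mu_p$ and $f$ are bounded and have bounded derivatives. By \eqref{eq_doeblin}, the matrix
\[
M=(\mathrm{Id}-L+\one\pi)^{-1}=\mathrm{Id}+\sum_{k\geq1}\big(1-\tfrac1\Delta\big)^k(R^k-\one\pi)
\]
has bounded entries, and so does its derivative $M(L-\one\pi)'M$. Finally, \eqref{eq_sigma} reads $\sigma_p^2=2\langle f,Mf\rangle_\pi-\langle f,f\rangle_\pi$.
\end{proof}

\end{document}
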